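\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Galois structure of holomorphic differentials via sheaves of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a curve $X$ over a perfect field $k$ of characteristic $p$. When the Sylow $p$-subgroups of $G$ are cyclic, Bleher, Chinburg and Kontogeorgis proved that the ramification data and the genus determine the $k[G]$-module $\HH^0(X,\Omega_X)$. We give a short proof of their theorem. For every $G$ and every $k[G]$-module $V$, we compute the dimension of $\Hom_{k[G]}(V,\HH^0(X,\Omega_X))$ by applying the Riemann-Roch theorem to one vector bundle on $X/G$. These dimensions determine the module. Cyclicity is needed only to evaluate the local terms of the formula, and only for the wild inertia groups.
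\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a perfect field $k$ of characteristic $p>0$ and a finite group $G$. By a $G$-curve we mean a smooth projective geometrically irreducible curve $X$ over $k$ with a faithful right action of $G$ over $k$. Its holomorphic differentials form a left $k[G]$-module $\HH^0(X,\Omega_X)$ whose dimension is the genus $g(X)$. The question of how this module decomposes goes back to Hecke \cite{Hecke}, and Chevalley and Weil \cite{CW} answered it in the semisimple case.

When $p$ divides $\#G$, a module is no longer determined by its character. Kani \cite{Kani} and Nakajima \cite{Nakajima} settled the case in which $X\to X/G$ is tame. With wild ramification allowed, Valentini and Madan \cite{VM} treated cyclic $p$-groups, and Karanikolopoulos and Kontogeorgis \cite{KK} treated all cyclic groups. Bleher, Chinburg and Kontogeorgis \cite[Thm. 1.1]{BCK} then dealt with all groups having cyclic Sylow $p$-subgroups. Bleher and Wood \cite{BW} carried the same method over to Riemann-Roch spaces and made its output more explicit. Analogues for de Rham and crystalline cohomology are proved in \cite{GK,GarnekCris}.

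The purpose of this article is to give a simpler proof of \cite[Thm. 1.1]{BCK}. For a closed point $x\in X$ and $i\ge 0$, write $G_{x,i}$ for the lower ramification group, that is, the kernel of the action of the stabilizer $G_x$ on $\OO_{X,x}/\mathfrak{m}_{X,x}^{i+1}$. The group $G_{x,0}$ acts on $\mathfrak{m}_{X,x}/\mathfrak{m}_{X,x}^2$ through the fundamental character $\theta_x:G_{x,0}\to k(x)^*$, and $x$ is ramified if $G_{x,0}\ne 1$. Two $G$-curves $X$ and $X'$ have \emph{the same ramification data} if there is a bijection $x\mapsto x'$ between their ramified closed points, together with $k$-isomorphisms $k(x)\cong k(x')$, such that $G_{x,i}=G_{x',i}$ for all $i\ge 0$ and $\theta_x$ corresponds to $\theta_{x'}$.

\begin{theorem}
\label{thm:main}
Let $X$ be a $G$-curve. Assume that the Sylow $p$-subgroups of $G$ are cyclic or, more generally, that $G_{x,1}$ is cyclic for all closed points $x$. If $X'$ is a $G$-curve with the same ramification data and $d=g(X'/G)-g(X/G)\ge 0$, then
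$$\HH^0(X',\Omega_{X'})\cong \HH^0(X,\Omega_X)\oplus k[G]^d$$
as $k[G]$-modules. In particular, the ramification data and either one of $g(X)$ and $g(X/G)$ determine the $k[G]$-module $\HH^0(X,\Omega_X)$.
\end{theorem}

The genus is left implicit in the statement of \cite[Thm. 1.1]{BCK}. It enters the formulas in \cite[Remark 4.4]{BCK}, and the theorem is quoted with it in \cite[\S1]{GarnekCris}. Unramified covers of curves of different genera show that it cannot be omitted.

We deduce Theorem \ref{thm:main} from a formula that holds for every finite group. For a subgroup $H\le G$, let $\Tr_H=\sum_{\gamma\in H}\gamma\in k[G]$. For a finite dimensional $k[G]$-module $V$, define
$$h_X(V)=\dim_k\Hom_{k[G]}(V,\HH^0(X,\Omega_X)).$$
Let $\OO_x$ be the completion of $\OO_{X,x}$. Unadorned tensor products are over $k$, and groups act on them diagonally. Define
\begin{equation}
\label{eq:lambda}
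T_x(V)=\Tr_{G_x}(V\otimes\OO_x)\qquad\text{and}\qquad
\lambda_x(V)=\mathrm{length}_{\OO_x}\,\frac{V\otimes\OO_x}{\OO_x\cdot T_x(V)}.
\end{equation}
Note that $\lambda_x(V)=0$ and $\Tr_{G_x}V=V$ when $G_x=1$.

\begin{theorem}
\label{thm:formula}
Suppose $k$ is algebraically closed. For every finite group $G$, every $G$-curve $X$ and every finite dimensional $k[G]$-module $V$,
\begin{equation}
\label{eq:formula}
h_X(V)=(g(X/G)-1)\dim_kV+\frac{1}{\#G}\sum_{x}\lambda_x(V)+\dim_k\Big(V^G\cap\bigcap_{x}\Tr_{G_x}V\Big),
\end{equation}
where $x$ runs over the closed points of $X$.
\end{theorem}

The proof of Theorem \ref{thm:main} has three steps. By a lemma of Auslander, the numbers $h_X(V)$ determine $\HH^0(X,\Omega_X)$. Formula (\ref{eq:formula}) is the Riemann-Roch theorem for the vector bundle $\Tr_G(V\otimes\pi_*\OO_X)$, where $\pi:X\to X/G$ is the quotient map. Finally, if $G_{x,1}$ is cyclic then $\lambda_x(V)$ is the valuation of the determinant of a triangular matrix, and the valuations of its diagonal entries can be read off from the ramification data at $x$.

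This differs from the proof in \cite{BCK}, and its refinement in \cite{BW}, in two ways. First, we never pass from the cover $X\to X/G$ to the covers given by subgroups. Hence we need neither the Conlon induction theorem nor the classification and Galois descent of indecomposable modules for $p$-hypo-elementary groups. Second, we do not factor the cover into a wild and a tame part. This removes the filtration of $\Omega_X$ by equivariant sheaves, its comparison with the filtration of $\HH^0(X,\Omega_X)$, and the use of Nakajima's theorem and of Brauer characters. In particular, the tame case is proved along the way rather than assumed.

Several ingredients are taken from earlier work. Testing equivariant sheaves against all modules $V$ and working with the resulting sheaves on $X/G$ is the idea behind Borne's modular $K$-theory \cite{Borne}, which is the closest precedent for our approach. Applying Riemann-Roch to a bundle attached to $V$ is a classical way to prove the Chevalley-Weil formula, and sheaves of traces and their pullbacks appear in \cite[\S5]{BC}. The number $h_X(k)$ was computed by K\"ock and Tait \cite{KT}. For $p$-groups, Garnek \cite{GarnekII} predicted that $\HH^0(X,\Omega_X)$ is governed by the completed local rings, and he proved this for generic covers. With invariants in place of traces, $\lambda_x(V)/\#G_x$ becomes the $v$-function of the wild McKay correspondence, a form of Fr\"ohlich's module resolvent. Formulas for that function that parallel Proposition \ref{prop:local} are given in \cite{TannoYasuda,TavernierYasuda}. The products of Artin-Schreier generators in Lemma \ref{lem:ideal} are those of \cite[Lemma 1]{VM}, and they also drive the proof of \cite[Prop. 4.1]{BCK}. We use no results from these papers in the proofs. What we add is the exact formula (\ref{eq:formula}) and the reduction of Theorem \ref{thm:main} to it.

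In \S\ref{s:reduction}, we reduce to computing $h_X(V)$ over an algebraically closed field. In \S\ref{s:global}, we prove Theorem \ref{thm:formula}. In \S\ref{s:local}, we compute $\lambda_x(V)$ and prove Theorem \ref{thm:main}. Remark \ref{rem:algorithm} explains how to obtain the multiplicities of the indecomposable summands.

\section{Reduction to Hom spaces over algebraically closed fields}
\label{s:reduction}

The following lemma is due to Auslander \cite{Auslander}. We include a proof, which follows Bongartz \cite{Bongartz}.

\begin{lemma}
\label{lem:auslander}
Let $M$ and $N$ be finite dimensional $k[G]$-modules. If $\Hom_{k[G]}(V,M)$ and $\Hom_{k[G]}(V,N)$ have the same dimension for every finite dimensional $k[G]$-module $V$, then $M\cong N$.
\end{lemma}

\begin{proof}
We use induction on $\dim_kM$. If $M=0$, taking $V=N$ shows $N=0$. Suppose $M\neq 0$. Let $f:M\to N^r$ be a map whose components form a basis of $\Hom_{k[G]}(M,N)$, and let $Q$ be its cokernel. For every $k[G]$-module $W$, the sequence
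$$0\to\Hom_{k[G]}(Q,W)\to\Hom_{k[G]}(N^r,W)\xrightarrow{f^*}\Hom_{k[G]}(M,W)$$
is exact. By construction, $f^*$ is surjective for $W=N$. Each term has the same dimension for $W=M$ as for $W=N$, so $f^*$ is surjective for $W=M$. Hence $f$ has a left inverse, and $M$ is a direct summand of $N^r$. By the Krull-Schmidt theorem, $M\cong U\oplus M_1$ and $N\cong U\oplus N_1$ for some $U\ne 0$. The induction hypothesis applies to $M_1$ and $N_1$.
\end{proof}

\begin{lemma}
\label{lem:basechange}
Let $X$ be a $G$-curve, let $\overline{k}$ be an algebraic closure of $k$, and let $\overline{X}=\overline{k}\otimes X$. Then $h_X(V)=h_{\overline{X}}(\overline{k}\otimes V)$ and $g(X/G)=g(\overline{X}/G)$. The ramification data of $X$ determine those of $\overline{X}$.
\end{lemma}

\begin{proof}
The equalities hold because cohomology, Hom spaces and $G$-invariants commute with extension of the base field. Let $x\in X$ be a closed point. Since $k$ is perfect, $\OO_x=k(x)[[t]]$, where $k(x)$ is identified with the algebraic closure of $k$ in $\OO_x$. Thus $G_{x,0}$ acts $k(x)$-linearly. The points of $\overline{X}$ above $x$ correspond to the $k$-embeddings $\iota:k(x)\to\overline{k}$. The point given by $\iota$ has stabilizer $G_{x,0}$, and the action on its completed local ring $\overline{k}[[t]]$ is obtained by applying $\iota$ to the coefficients of the series $\gamma(t)$. So its ramification groups are the $G_{x,i}$, and its fundamental character is $\iota\circ\theta_x$.
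\end{proof}

\section{Sheaves of traces on the quotient curve}
\label{s:global}

In this section, $k$ is algebraically closed, $G$ is arbitrary, $X$ is a $G$-curve and $V$ is a finite dimensional $k[G]$-module. Let $\pi:X\to Y=X/G$ be the quotient morphism. The group $G$ acts $\OO_Y$-linearly on $\mathcal{F}=V\otimes\pi_*\OO_X$. Define
$$\mathcal{T}=\mathrm{image}\,(\Tr_G:\mathcal{F}\to\mathcal{F}).$$
This is a torsion free coherent sheaf on the smooth curve $Y$, and hence a vector bundle. A subscript $G$ will denote coinvariants, so that $\mathcal{F}_G$ is the cokernel of the map $\bigoplus_{\gamma\in G}\mathcal{F}\to\mathcal{F}$ with components $\gamma-1$.

The generic stalk of $\mathcal{F}$ is $W=V\otimes k(X)$. By Galois descent, the natural map $k(X)\otimes_{k(Y)}W^G\to W$ is an isomorphism. By the normal basis theorem, $W$ is therefore a free $k(Y)[G]$-module, so $\Tr_G$ induces an isomorphism $W_G\to W^G$. This has two consequences:
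\begin{itemize}
\item[(a)] The surjection $\mathcal{F}_G\to\mathcal{T}$ induced by $\Tr_G$ has torsion kernel.
\item[(b)] The bundle $\mathcal{T}$ has rank $\dim_kV$, and the map $\mu:\pi^*\mathcal{T}\to V\otimes\OO_X$ adjoint to the inclusion $\mathcal{T}\subseteq\mathcal{F}$ is injective with torsion cokernel.
\end{itemize}

\begin{lemma}
\label{lem:H1}
We have $h_X(V)=\dim_k\HH^1(Y,\mathcal{T})$.
\end{lemma}

\begin{proof}
By Serre duality, the $k[G]$-module $\HH^0(X,\Omega_X)$ is the $k$-dual of $\HH^1(X,\OO_X)$. It follows that $\Hom_{k[G]}(V,\HH^0(X,\Omega_X))$ is the $k$-dual of $(V\otimes\HH^1(X,\OO_X))_G=\HH^1(Y,\mathcal{F})_G$. Since $Y$ is a curve, the functor $\HH^1(Y,-)$ on coherent sheaves is right exact and vanishes on torsion sheaves. Using (a), we obtain
$$\HH^1(Y,\mathcal{F})_G\cong\HH^1(Y,\mathcal{F}_G)\cong\HH^1(Y,\mathcal{T}),$$
which proves the lemma.
\end{proof}

\begin{lemma}
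\label{lem:degree}
We have $\#G\cdot\deg\mathcal{T}=-\sum_x\lambda_x(V)$ and $\HH^0(Y,\mathcal{T})=V^G\cap\bigcap_x\Tr_{G_x}V$.
\end{lemma}

\begin{proof}
Let $x\in X$ be a closed point and let $y=\pi(x)$. The completed stalk of $\mathcal{F}$ at $y$ is
$$\widehat{\mathcal{F}}_y=\bigoplus_{\pi(x')=y}V\otimes\OO_{x'}.$$
The group $G$ permutes the summands transitively, and $G_x$ is the stabilizer of $V\otimes\OO_x$. Since completion is exact, $\widehat{\mathcal{T}}_y=\Tr_G(\widehat{\mathcal{F}}_y)=\Tr_G(V\otimes\OO_x)$. Hence the projection $\widehat{\mathcal{F}}_y\to V\otimes\OO_x$ maps $\widehat{\mathcal{T}}_y$ onto $T_x(V)$. By transitivity, this projection is injective on $G$-invariant elements.

It follows that the image of $\mu$, completed at $x$, is $\OO_x\cdot T_x(V)$. So the cokernel of $\mu$ has length $\lambda_x(V)$ at $x$. Since $V\otimes\OO_X$ has degree $0$, (b) gives $\#G\cdot\deg\mathcal{T}=\deg\pi^*\mathcal{T}=-\sum_x\lambda_x(V)$.

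Next, $\HH^0(Y,\mathcal{T})\subseteq\HH^0(Y,\mathcal{F})^G=V^G$. An element $v\in V^G$ is a section of $\mathcal{T}$ if and only if it lies in every $\widehat{\mathcal{T}}_y$. By the first paragraph, this means that $v\otimes 1\in T_x(V)$ for all $x$. Let $\mathfrak{m}_x$ be the maximal ideal of $\OO_x$. The decomposition $\OO_x=k\oplus\mathfrak{m}_x$ is $G_x$-stable, so
$$T_x(V)=\Tr_{G_x}V\oplus\Tr_{G_x}(V\otimes\mathfrak{m}_x).$$
Thus $v\otimes 1\in T_x(V)$ if and only if $v\in\Tr_{G_x}V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The Riemann-Roch theorem for $\mathcal{T}$ reads
$$\dim_k\HH^1(Y,\mathcal{T})=(g(Y)-1)\,\mathrm{rank}\,\mathcal{T}-\deg\mathcal{T}+\dim_k\HH^0(Y,\mathcal{T}).$$
By (b) and Lemmas \ref{lem:H1} and \ref{lem:degree}, this is (\ref{eq:formula}).
\end{proof}

\section{Local traces and ramification data}
\label{s:local}

Until the proof of Theorem \ref{thm:main}, we continue to assume that $k$ is algebraically closed. Fix a closed point $x\in X$ such that $P=G_{x,1}=\langle\sigma\rangle$ is cyclic, of order $q=p^n\ge 1$. By \cite[\S IV.2]{Serre}, $C=G_x/P$ is a cyclic group of order prime to $p$, and $\theta=\theta_x$ is a faithful character of $C$. Let $L=k((t))$ be the fraction field of $\OO_x=k[[t]]$, and let $\ord$ be its valuation, with $\ord(t)=1$. Put $\Delta=\sigma-1\in k[P]$, so that $\Delta^q=0$ and $\Delta^{q-1}=\Tr_P$.

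For $0\le l<n$, let $b_l$ be the largest $i$ with $\sigma^{p^l}\in G_{x,i}$. For $0\le j<q$, define
\begin{equation}
\label{eq:beta}
\beta_j=\sum_{l=0}^{n-1}a_l\,p^{n-1-l}\,b_l,\qquad\text{where } j=\sum_{l=0}^{n-1}a_l\,p^l\text{ and }0\le a_l<p.
\end{equation}

\begin{lemma}
\label{lem:ideal}
For $0\le j<q$, the set $\mathfrak{a}_j=L^P\cap\Delta^j\OO_x$ is equal to $\{f\in L^P\;;\;\ord(f)\ge\beta_j\}$.
\end{lemma}

\begin{proof}
Let $\Delta_l=\Delta^{p^l}=\sigma^{p^l}-1$ and let $L_l$ be its kernel on $L$. Then $L^P=L_0\subset L_1\subset\cdots\subset L_n=L$ is a tower of totally ramified extensions of degree $p$. For $0\le l<n$, put $\delta_l=p^{n-1-l}b_l$. We first check two standard facts:
\begin{itemize}
\item[(i)] $\ord(\Delta_lf)\ge\ord(f)+\delta_l$ for all $f\in L_{l+1}$.
\item[(ii)] There exists $z_l\in L_{l+1}$ with $\Delta_lz_l=1$ and $\ord(z_l)=-\delta_l$.
\end{itemize}
Write $L_{l+1}=k((s))$, so that $\ord(s)=p^{n-1-l}$. By \cite[\S IV.1, Prop. 3]{Serre}, the $s$-adic valuation of $\sigma^{p^l}(s)-s$ is the average of $\ord(\gamma(t)-t)$ over $\gamma\in\sigma^{p^l}\langle\sigma^{p^{l+1}}\rangle$. Each such $\gamma$ generates $\langle\sigma^{p^l}\rangle$, so the average is $b_l+1$. Hence there is an $\alpha\in k^*$ such that, for all $r\in\mathbb{Z}$,
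$$\Delta_l(s^r)=r\alpha\,s^{r+b_l}+\text{higher terms}.$$
This proves (i), with equality if the $s$-adic valuation of $f$ is prime to $p$. By the additive form of Hilbert's Theorem 90, the equation $\Delta_lz=1$ has solutions in $L_{l+1}$. By (i), there is a solution $z_l$ of largest valuation. Its $s$-adic valuation is prime to $p$, since otherwise we could subtract an element of $L_l$ with the same leading term. So equality holds in (i) for $z_l$, which proves (ii).

Now write $\Delta^j=\Delta_0^{a_0}\cdots\Delta_{n-1}^{a_{n-1}}$, with $a_l$ as in (\ref{eq:beta}). Suppose $f=\Delta^jw\in L^P$ with $w\in\OO_x$. Put $w_n=w$ and $w_l=\Delta_l^{a_l}w_{l+1}$, so that $w_0=f$. For each $l$, we have $f=\Delta^{j'}w_l$ with $j'<p^l$. Since $\Delta f=0$, this shows $w_l\in L_l$. Thus (i) applies to $w_{l+1}$ and gives $\ord(w_l)\ge\ord(w_{l+1})+a_l\delta_l$. Combining these inequalities, we get $\ord(f)\ge\beta_j$.

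Conversely, suppose $f\in L^P$ and $\ord(f)\ge\beta_j$. By (ii),
$$w=f\cdot\prod_{l=0}^{n-1}\frac{z_l^{a_l}}{a_l!}$$
lies in $\OO_x$. The operator $\Delta_l$ is linear over $L_l$, which contains $f,z_0,\ldots,z_{l-1}$. Moreover, $\Delta_l^{a}(z_l^a)=a!$ because $\sigma^{p^l}(z_l)=z_l+1$. Applying $\Delta_{n-1}^{a_{n-1}},\ldots,\Delta_0^{a_0}$ in this order therefore removes the factors of the product one at a time, and $\Delta^jw=f$.
\end{proof}

Let $V$ be a finite dimensional $k[G_x]$-module. Since $\Delta$ generates the augmentation ideal of $k[P]$ and $P$ is normal in $G_x$, the subspaces $\Delta^iV$ are $G_x$-stable. Each layer $V_i=\Delta^iV/\Delta^{i+1}V$ is a $k[C]$-module, and hence a direct sum of characters $\psi:C\to k^*$. Let $[V_i:\psi]$ be the multiplicity of $\psi$. For $0\le i<q$, define
\begin{equation}
\label{eq:m}
m_i(\psi)=\min\{m\in q\mathbb{Z}\;;\;m\ge\beta_{q-1-i}\text{ and }\psi\,\theta^m=1\}.
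\end{equation}
The minimum exists because $\theta^q$ generates the character group of $C$.

\begin{proposition}
\label{prop:local}
We have
$$\lambda_x(V)=\sum_{i=0}^{q-1}\sum_{\psi}\,[V_i:\psi]\;m_i(\psi).$$
In particular, $\lambda_x(V)$ depends only on $V$, the groups $G_{x,i}$ and the character $\theta_x$.
\end{proposition}

\begin{proof}
For a subspace $E\subseteq V\otimes L$, let $\gr_iE$ be the image of $E\cap(\Delta^iV\otimes L)$ in $V_i\otimes L$. Let $S=\Tr_P(V\otimes\OO_x)$. We claim that
\begin{equation}
\label{eq:gr}
\gr_iS=V_i\otimes\mathfrak{a}_{q-1-i}\qquad\text{for }0\le i<q.
\end{equation}
This claim involves only $P$ and is compatible with direct sums of $k[P]$-modules. To prove it, we may therefore assume that $V$ is one Jordan block, with basis $v,\Delta v,\ldots,\Delta^{r-1}v$. We may also assume $i<r$, since otherwise $V_i=0$. Because $\Tr_P(\sigma^av\otimes w)=\Tr_P(v\otimes\sigma^{-a}w)$, the space $S$ consists of the elements $\Tr_P(v\otimes w)$ with $w\in\OO_x$. On $V\otimes L$, the element $\sigma-1$ acts as the sum of the commuting operators $\Delta\otimes\sigma$ and $1\otimes\Delta$. Since $\Tr_P=(\sigma-1)^{q-1}$ and $\binom{q-1}{a}\equiv(-1)^a \bmod p$, the binomial theorem gives
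$$\Tr_P(v\otimes w)=\sum_{a=0}^{r-1}\Delta^av\otimes(-\sigma)^a\Delta^{q-1-a}w.$$
This lies in $\Delta^iV\otimes L$ if and only if $\Delta^{q-i}w=0$, that is, if and only if $\Delta^{q-1-i}w\in L^P$. In that case, the coefficient of $\Delta^iv$ is $(-1)^i\Delta^{q-1-i}w$. This proves (\ref{eq:gr}).

We return to general $V$. The group $C$ acts on $S$, and its order is invertible in $k$. Hence $T_x(V)=S^C$, and taking $C$-invariants is exact. So (\ref{eq:gr}) gives
$$\gr_iT_x(V)=(V_i\otimes\mathfrak{a}_{q-1-i})^C.$$
If $u_0$ is a uniformizer of $L^P$, then $\ord(u_0)=q$, and $u=\sum_{\rho\in C}\theta(\rho)^{-q}\rho(u_0)$ is a uniformizer of $L^P$ on which $C$ acts by $\theta^q$. The ring $R$ of $G_x$-invariants in $\OO_x$ is then $k[[u^{\#C}]]$. Choose a basis of each $V_i$ consisting of eigenvectors $e$ for $C$, with characters $\psi_e$. By Lemma \ref{lem:ideal} and (\ref{eq:m}), the elements $e\otimes u^{m_i(\psi_e)/q}$ form an $R$-basis of $\gr_iT_x(V)$.

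Lifting these elements for all $i$, we obtain an $R$-basis of $T_x(V)$. Lifting the vectors $e$, we obtain a $k$-basis of $V$, which is an $\OO_x$-basis of $V\otimes\OO_x$. The matrix expressing the first basis in terms of the second is triangular, with diagonal entries $u^{m_i(\psi_e)/q}$. By (\ref{eq:lambda}), $\lambda_x(V)$ is the valuation of its determinant, which is the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be perfect, and let $V$ be a finite dimensional $k[G]$-module. By Lemma \ref{lem:basechange}, we can compute $h_X(V)$ and $h_{X'}(V)$ by applying (\ref{eq:formula}) over $\overline{k}$, where the two curves again have the same ramification data. The last terms of (\ref{eq:formula}) agree for the two curves, since they involve only the inertia groups. The middle terms agree by Proposition \ref{prop:local}. Therefore,
$$h_{X'}(V)=h_X(V)+d\cdot\dim_kV.$$
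Since $\dim_k\Hom_{k[G]}(V,k[G])=\dim_kV$, Lemma \ref{lem:auslander} shows that $\HH^0(X',\Omega_{X'})\cong\HH^0(X,\Omega_X)\oplus k[G]^d$. Comparing dimensions gives $g(X')-g(X)=d\cdot\#G$, which implies the last assertion of the theorem.
\end{proof}

The next two remarks show how to compute with these results. They are not needed for the proofs above.

\begin{remark}
\label{rem:algorithm}
Suppose $k$ is algebraically closed and $X$ is as in Theorem \ref{thm:main}. Theorem \ref{thm:formula} and Proposition \ref{prop:local} give $h_X(V)$ explicitly for all $V$. Let $U$ be an indecomposable $k[G]$-module. Its multiplicity $n_U$ in $M=\HH^0(X,\Omega_X)$ is the codimension in $\Hom_{k[G]}(U,M)$ of the subspace of maps that are not split injective.
\begin{itemize}
\item[(1)] If $U$ is projective, then it is injective with simple socle, and these are the maps that vanish on the socle. Hence $n_U=h_X(U)-h_X(U/\mathrm{soc}\,U)$.
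\item[(2)] Otherwise, there is an almost split sequence $0\to U\to E\to U'\to 0$ (see \cite[\S V.1]{ARS}), and these are the maps that extend to $E$. Hence $n_U=h_X(U)-h_X(E)+h_X(U')$.
\end{itemize}
\end{remark}

\begin{remark}
\label{rem:modular}
Let $k$ be algebraically closed of characteristic $3$, let $\ell\equiv 1\bmod 12$ be prime, and let $X$ be the modular curve of level $\ell$ over $k$, with $G=\mathrm{PSL}(2,\mathbb{F}_\ell)$. By \cite[Remark 5.1]{BCK}, $X/G$ has genus $0$ and there are two ramified orbits. One has inertia groups of order $\ell$. The other has inertia groups isomorphic to the symmetric group $\Sigma_3$, with $b_0=1$. At a point of the second orbit, (\ref{eq:m}) gives $m_0(1)=m_1(1)=6$, $m_2(1)=0$ and $m_i(\theta)=3$ for $i=0,1,2$. Hence $\lambda_x(k[\Sigma_3])=21$.

Let $V$ be a simple projective $k[G]$-module of dimension $\ell-1$. It is free over $k[\Sigma_3]$, and its restriction to a subgroup of order $\ell$ is the sum of the non-trivial characters. By (\ref{eq:formula}), its multiplicity in $\HH^0(X,\Omega_X)$ is
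$$-(\ell-1)+\frac{1}{6}\cdot\frac{21(\ell-1)}{6}+\frac{1}{\ell}\cdot\frac{\ell(\ell-1)}{2}=\frac{\ell-1}{12},$$
in agreement with \cite[Prop. 6.4.3]{BCK}.
\end{remark}

\end{document}
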